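\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mo}{\mathbf{o}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Pf}{\mathsf{P_f}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\om}{\omega}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}

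\title{Bounding finitary powersets by height and width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pf(A)$ be the set of finite subsets of a well-quasi-order $A$ under the
Hoare embedding, and write $\mo$, $\h$, $\w$ for maximal order type, height and
width. Abriola et al.\ proved that
$2^{\w(A)}\le\w(\Pf(A))\le\mo(\Pf(A))\le 2^{\mo(A)}$ when $\w(A)$ is infinite.
We show that the width also governs the upper bound:
$\mo(\Pf(A))<\h(A)^{\w(A)+\om}$ for every $A$ of infinite height.

More precisely, for all countable values of $\h(A)$ and $\w(A)$ we determine the
largest possible leading exponents of $\mo(\Pf(A))$ and $\w(\Pf(A))$, and their
largest possible values when $\h(A)$ is a power of $\om$. We also give the
optimal upper bounds when all three invariants of $A$ are bounded by countable
powers of $\om$.

Exact values follow for large classes of orders. For instance,
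$\mo(\Pf(A))=2^{\mo(A)}$ whenever $\h(A)=\om$ and $\mo(A)$ is a limit.
\end{abstract}

\section{Introduction}

A well-quasi-order (wqo) $A$ carries three ordinal invariants: its maximal order
type $\mo(A)$, due to de Jongh and Parikh~\cite{dJP}, its height $\h(A)$, and its
width $\w(A)$, see K\v{r}\'{\i}\v{z} and Thomas~\cite{KT}. They are used to bound
the complexity of algorithms whose termination rests on $A$~\cite{Schmitz}. For
many constructions on wqos, the invariants of the result can be read off from
those of the arguments~\cite{DSS}.

The finitary powerset is an exception, as shown by Abriola, Halfon, Lopez,
Schmitz, Schnoebelen and Vialard~\cite{AHLSSV}. In place of a formula they
proved the inequalities
\begin{equation}\label{eq:old}
2^{\w(A)}\;\le\;\w(\Pf(A))\;\le\;\mo(\Pf(A))\;\le\;2^{\mo(A)}\,,
\end{equation}
the first one for infinite $\w(A)$ \cite[Thms.~3.3 and~3.11]{AHLSSV}. The two
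ends meet when $\mo(A)=\w(A)$, but otherwise they can be arbitrarily far apart.
The same authors observe that $\w(A)$ alone gives no upper bound on
$\w(\Pf(A))$, and report an inconclusive attempt to describe $\mo(\Pf(A))$ more
closely from $\mo(A)$ and $\w(A)$ together. The inequalities~\eqref{eq:old} are
used by Altman and Weiermann~\cite{AW}, who compute
$\mo(\Pf(\mathbb N^m\times k))$, and by Smirnov~\cite{Smirnov}, whose bounds for
labelled trees likewise meet when $\mo=\w$. We know of no earlier general
sharpening of~\eqref{eq:old}.

The finite case suggests what to look for. A poset with $n$ points, height $h$
and width $w$ has at most $2^n$ antichains, but Dilworth's theorem also gives
the bound $(h+1)^w$, which is often much smaller. This article proves a
transfinite version of the second bound. The finite proof does not carry over,
because the partition it needs may not exist when the width is infinite
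(Example~\ref{ex:N}).

\paragraph*{Contributions.}
First, every wqo of infinite height satisfies
\begin{equation}\label{eq:new}
\w(\Pf(A))\;\le\;\mo(\Pf(A))\;<\;\h(A)^{\w(A)+\om}\,.
\end{equation}
This is a simplified form of Table~\ref{tab:bounds}. There $\deg$ denotes the
leading exponent of an ordinal and, for $\nu=\om^{\gamma_1}+\dots+\om^{\gamma_k}$
in Cantor normal form,
\begin{equation}\label{eq:star}
\beta*\om^{\gamma}=\max\{\,b\cdot\om^\gamma+d\mid b+d=\beta\,\}\,,\qquad
\beta*\nu=(\beta*\om^{\gamma_1})\oplus\dots\oplus(\beta*\om^{\gamma_k})\,.
\end{equation}
The exponents in the table are attained for \emph{every} countably infinite
height and \emph{every} countable non-zero width.

Second, we take $\mo(A)$ into account as well. When the three invariants are
bounded by powers of $\om$, Theorem~\ref{thm:three} gives upper bounds that
refine $2^{\mo(A)}$ and are optimal for all countable parameters. For example,
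if $\mo(A)=\om^{\om+1}$ and $\w(A)=\om^\om$, then~\eqref{eq:old} places both
invariants of $\Pf(A)$ between $\om^{\om^\om}$ and $\om^{\om^{\om+1}}$. We obtain
$\w(\Pf(A))=\om^{\om^\om}$ and $\mo(\Pf(A))\le\om^{\om^\om}\cdot\om$.

Third, we compute exact values under hypotheses that refer to the order itself,
whereas the elementary wqos of~\cite{AHLSSV} are given by a grammar. If $\w(A)$
is an infinite power of $\om$ and $\h(A)^{\w(A)}=2^{\w(A)}$, then
$\w(\Pf(A))=2^{\w(A)}$, and this threshold is sharp. We also compute
$\mo(\Pf(A))$ for all wqos of height $\om$.

\begin{table}[ht]
\centering
\caption{Optimal upper bounds, for $\beta=\deg\h(A)\ge1$ and $\nu=\w(A)$. Each
invariant is below $\om^{e+1}$, and is at most $\om^e$ when $\h(A)=\om^\beta$.}
\label{tab:bounds}
\medskip
\begin{tabular}{llcl}
\toprule
\textbf{Invariant}&\textbf{Case}&\textbf{Exponent $e$}&\\
\midrule
$\mo(\Pf(A))$&always&$\beta*\nu$&Thms.~\ref{thm:mot}, \ref{thm:tight}\\
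\addlinespace
$\w(\Pf(A))$&$\nu=1$&$0$&Thms.~\ref{thm:width}, \ref{thm:tight}\\
&$\beta<\om$ and $2\le\nu<\om$&$\beta\cdot\nu-1$&\\
&$\nu$ an infinite power of $\om$&$\beta\cdot\nu$&\\
&otherwise&$\beta*\nu$&\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Outline of the article.}
Section~\ref{sec:basics} fixes notation and collects tools. The upper bounds are
proved in Section~\ref{sec:upper} and matched by examples in
Section~\ref{sec:tight}. Section~\ref{sec:exact} derives the exact values, and
Section~\ref{sec:concl} says what remains open. Two proofs are deferred to the
appendices.

\section{Basics}\label{sec:basics}

\paragraph*{Orders and their invariants.}
Identifying equivalent elements changes no invariant, so we work with
well-partial-orders (wpos). Subsets carry the induced order. An
\emph{augmentation} of $A$ is a partial order on the same set that contains the
order of $A$. A \emph{downset} is a downwards closed subset, an \emph{ideal} is
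a non-empty directed downset, and $\dc F$ is the downset generated by $F$. The
downsets of a wpo are well-founded under inclusion. We write $A_{\ge x}$,
$A_{<x}$, $A_{\not\ge x}$ and $A_{\perp x}$ for the sets of elements in the
indicated relation to $x$, where $\perp$ is incomparability, and
$A_{\perp F}=\{y\in A\mid y\perp x\text{ for all }x\in F\}$. The invariants are
defined by the \emph{descent equations}
\[
\mo(A)=\sup_{x\in A}(\mo(A_{\not\ge x})+1),\quad
\h(A)=\sup_{x\in A}(\h(A_{<x})+1),\quad
\w(A)=\sup_{x\in A}(\w(A_{\perp x})+1).
\]
We write $\sqcup$, $\times$ and $+$ for disjoint sum, Cartesian product and
lexicographic sum. For an ordinal $\kappa$, the lexicographic sum of $\kappa$
copies of $A$ is $A\cdot\kappa$. Natural sum and product are $\oplus$ and
$\otimes$. The following known results are used throughout.

\begin{fact}\label{fact:known}\leavevmode
\begin{enumerate}[(1)]
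\item $\mo(A)$ is the largest type of a linear extension of $A$ \cite{dJP}, and
$\h(A)$ is the largest type of a chain of $A$ \cite{Wolk}. Both $\h(A)$ and
$\w(A)$ are at most $\mo(A)$. A wpo of finite height is finite.
\item No invariant increases when passing to a subset. Neither $\mo$ nor $\w$
increases under a monotone surjection, in particular under augmentation.
\item On disjoint sums, $\mo$ and $\w$ are given by $\oplus$ and $\h$ by $\max$.
On lexicographic sums along an ordinal, $\mo$ and $\h$ are given by the ordinal
sum and $\w$ by $\sup$. Also $\mo(A\times B)=\mo(A)\otimes\mo(B)$
\cite{dJP,DSS}.
\item If $A=B\cup C$, then $\mu(A)\le\mu(B)\oplus\mu(C)$ for
$\mu\in\{\mo,\h,\w\}$.
\item $\w(\om\times\nu)=\nu$ and
$\w(\om^{1+f}\times\om^{1+g})=\om^{1+(f\oplus g)}$ for all ordinals $\nu,f,g$,
and $\w(\mathbb N^n)=\om^{n-1}$ for $1\le n<\om$ \cite{Abraham,Vialard}.
\item A poset, finite or not, whose antichains have at most $n<\om$ elements is
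a union of $n$ chains \cite{Dilworth}.
\end{enumerate}
\end{fact}

\paragraph*{About ordinal arithmetic.}
For $\alpha>0$, let $\deg\alpha$ be the largest $\beta$ with
$\om^\beta\le\alpha$, and let $\deg0=0$. The ordinals below a power of $\om$ are
closed under $\oplus$. If $\beta,\gamma\ge1$, then
$\beta\cdot\om^\gamma=\om^{\deg\beta+\gamma}$ is a power of $\om$ larger than
$\beta$. Some values of~\eqref{eq:star} are $1*\nu=\nu$, $\beta*n=\beta\otimes n$,
$2*\om=\om+1$ and $\om*\om^\om=\om^\om+\om$.

\begin{fact}\label{fact:star}
Let $\beta,\gamma\ge1$ and $\theta=\beta\cdot\om^\gamma$. Let $\beta_0$ be least
with $\beta_0\cdot\om^\gamma=\theta$, and write $\beta=\beta_0+\delta_0$. Then:
\begin{enumerate}[(1)]
\item $\beta*\om^\gamma=\theta+\delta_0=\theta\oplus\delta_0$;
\item $\beta*\nu<\theta$ if $\nu<\om^\gamma$, and $\beta'*\nu<\theta$ if
$\beta'<\beta_0$ and $\deg\nu\le\gamma$.
\end{enumerate}
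\end{fact}
\begin{proof}
Let $b+d=\beta$. If $b<\beta_0$, then $b\cdot\om^\gamma$ and $d$ are both below
$\theta$. Otherwise $b\cdot\om^\gamma=\theta$ and $d\le\delta_0$. This proves
(1). In (2), each summand in~\eqref{eq:star} is a sum of two ordinals below
$\theta$.
\end{proof}

\paragraph*{Finitary powerset.}
The Hoare embedding compares finite sets $F,F'\subseteq A$ by
$\dc F\subseteq\dc F'$. We therefore identify $\Pf(A)$ with the wpo of finitely
generated downsets of $A$ under inclusion. Thus
$\Pf(A\sqcup B)\cong\Pf(A)\times\Pf(B)$, and $\Pf(\alpha)\cong1+\alpha$ for an
ordinal $\alpha$. Put
\[
\rr(A)=\deg\mo(\Pf(A))\,.
\]
This quantity does not increase on subsets, and it vanishes exactly on finite
wpos. If $A=B\cup C$, then $(T,T')\mapsto\dc(T\cup T')$ is a monotone surjection
from $\Pf(B)\times\Pf(C)$ onto $\Pf(A)$, so
\begin{equation}\label{eq:union}
\mo(\Pf(A))\le\mo(\Pf(B))\otimes\mo(\Pf(C))\quad\text{and}\quad
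\rr(A)\le\rr(B)\oplus\rr(C)\,.
\end{equation}

\paragraph*{Techniques for the width.}
Our lower bounds on widths use a transfinite form of Vialard's lemma on
quasi-incomparable families~\cite{Vialard}; compare \cite[Thm.~4.16]{DSS}.

\begin{lemma}[Stacking]\label{lem:stack}
Let $A$ be a wpo and $\sigma$ an ordinal.
\begin{enumerate}[(1)]
\item Let $B$ be an augmentation of a subset of $A$. If
$\w(A_{\perp F})\ge\sigma$ for every finite antichain $F$ of $B$, then
$\w(A)\ge\sigma+\w(B)$.
\item Let $(B_\xi)_{\xi<\kappa}$ be subsets of $A$. If
$\w((B_\xi)_{\perp F})\ge\sigma$ for all $\xi$ and all finite
$F\subseteq\bigcup_{\zeta>\xi}B_\zeta$, then $\w(A)\ge\sigma\cdot\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Antichains of $B$ are antichains of $A$. Induction on $\w(B_{\perp F})$ and
the descent equation give $\w(A_{\perp F})\ge\sigma+\w(B_{\perp F})$ for every
finite antichain $F$ of $B$. Take $F=\emptyset$.

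(2) By induction on $\xi\le\kappa$, we have $\w(A_{\perp F})\ge\sigma\cdot\xi$
for all finite $F\subseteq\bigcup_{\zeta\ge\xi}B_\zeta$. Limit steps are
immediate. The step to $\xi+1$ is (1) applied to $A_{\perp F}$ and
$(B_\xi)_{\perp F}$.
\end{proof}

\paragraph*{Techniques for the maximal order type.}
The \emph{rank} of a point of a scattered compact Hausdorff space $X$ is the
largest $\rho$ such that the point lies in the Cantor--Bendixson derivative
$X^{(\rho)}$. We use the following standard properties. Ranks are unchanged in
open subspaces and do not decrease under continuous injections. Under a
continuous surjection between such spaces, each point has a preimage of at least
the same rank. The rank of a pair in a product is the natural sum of the two
ranks. A point of rank $\theta+\rho$ in $X$ has rank $\rho$ in $X^{(\theta)}$.
In the order topology, the ordinal $\xi+\om^\delta$ has rank $\delta$.

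The set $\Down(A)$ of all downsets of $A$ is closed in $\{0,1\}^A$. If $J$ is a
downset and $F\subseteq J$ is finite, then
$\{L\in\Down(A)\mid F\subseteq L\subseteq J\}$ is clopen, because $A\setminus J$
has finitely many minimal elements. This set is homeomorphic to
$\Down(J\setminus\dc F)$. In particular, a minimal member of any subspace is
isolated in it, so $\Down(A)$ is scattered. We write $\rk_A(J)$ for the rank of
$J$ in $\Down(A)$.

The next lemma belongs to a known circle of ideas \cite{PZ,ABK} and we do not
claim it as new. It is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
Let $A$ be a wpo.
\begin{enumerate}[(1)]
\item $\rr(A)=\max\{\rk_A(J)\mid J\in\Down(A)\}$.
\item $\rk_A(J)\le\rr(J\setminus\dc F)$ for every downset $J$ and finite
$F\subseteq J$.
\item If $\rk_A(J)<\rho$ for all downsets $J\ne A$, then
$\mo(\Pf(A))\le\om^\rho$.
\end{enumerate}
\end{lemma}

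\section{Upper Bounds for $\Pf(A)$}\label{sec:upper}

In view of~\eqref{eq:union}, one would like to split $A$ into parts whose widths
are the terms of the Cantor normal form of $\w(A)$. This is not always possible.

\begin{example}\label{ex:N}
Let $H_1,H_2$ be copies of $\sum_{n<\om}\Gamma_n$, where $\Gamma_n$ is an
antichain of size $n$. Form $A$ from $H_1+H_2$ by adding a point $x$ below all
of $H_2$ and a point $y$ above all of $H_1$, with no other new relations. Then
$A_{\perp x}$ and $A_{\perp y}$ have width $\om$ and every other $A_{\perp z}$
is finite, so $\w(A)=\om+1$. A chain misses $x$ or $y$, so its complement still
has width $\om+1$.
\end{example}

We shall instead remove one term of $\w(A)$ at a time, working near a given
downset and allowing the remaining part to be augmented.

\begin{definition}\label{def:atom}
Fix a wpo $A$ and a power $\theta$ of $\om$. A set $B\subseteq A$ is
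\emph{heavy} if $\rr(B)\ge\theta$, and \emph{light} otherwise. An \emph{atom} is
an ideal $I$ such that $I_{\ge x}$ is heavy for every $x\in I$. An element $y$
\emph{bounds} $I$ if $I\subseteq\dc y$. It is \emph{parallel} to $I$ if it
neither belongs to $I$ nor bounds it. For atoms, $I\prec I'$ means that some
element of $I'$ bounds $I$.
\end{definition}

By~\eqref{eq:union}, finite unions of light sets are light. Heavy sets are
infinite, so an atom has no greatest element. Hence $\prec$ is a strict partial
order contained in $\subsetneq$, and its chains are well-ordered.

\begin{lemma}\label{lem:atoms}\leavevmode
\begin{enumerate}[(1)]
\item If $F$ is a finite set of elements parallel to an atom $I$, and $x\in I$,
then $(I_{\ge x})_{\perp F}$ is heavy.
\item If $\rk_A(J)\ge\theta$, then $J$ includes an atom that no element of $J$
bounds.
\item If $\deg\w(A)\le\gamma$ and all heavy sets have width at least
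$\om^\gamma$, then the atoms are covered by finitely many $\prec$-chains.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $I$ is directed and not bounded by any element of $F$, there is
$x'\in I_{\ge x}$ outside $\dc F$. Since $F$ is disjoint from the downset $I$,
all of $I_{\ge x'}$ is incomparable with $F$.

(2) By Lemma~\ref{lem:rank}(2), there is a minimal downset $I\subseteq J$ such
that $I\setminus\dc F$ is heavy for all finite $F\subseteq J$. It is non-empty
and no element of $J$ bounds it. By minimality, each $x\in I$ has a finite
$F_x\subseteq J$ such that $I_{\not\ge x}\setminus\dc F_x$ is light. For
$x,y\in I$, the heavy set $I\setminus\dc(F_x\cup F_y)$ is therefore covered by
two light sets and $I_{\ge x}\cap I_{\ge y}$. So this intersection is heavy, and
$I$ is an atom.

(3) Let $I_1,\dots,I_n$ be distinct, pairwise $\prec$-incomparable atoms,
numbered so that $I_j\not\subseteq I_i$ for $i<j$. By directedness there is
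$x_j\in I_j\setminus\bigcup_{i<j}I_i$. Every element of $B_j=(I_j)_{\ge x_j}$ is
parallel to $I_i$ for $i<j$. By (1) and Lemma~\ref{lem:stack}(2),
$\w(A)\ge\om^\gamma\cdot n$. Thus $n$ is bounded, and Dilworth's theorem applies
to $\prec$.
\end{proof}

\begin{lemma}[Peeling Lemma]\label{lem:peel}
Suppose that the atoms are covered by finitely many $\prec$-chains, and let $J$
be a downset with $\rk_A(J)=\theta+\rho$. Then there are an ordinal $\delta$, an
atom $K\subseteq J$, a set $Z\subseteq A$ and an augmentation $Z'$ of $Z$ such
that:
\begin{enumerate}[(i)]
\item $K$ includes a lexicographic sum of $\om^\delta$ heavy sets;
\item $Z$ contains all elements parallel to $K$, and the elements of any finite
antichain of $Z'$ are parallel to a common atom;
\item each chain of $Z'$ is a union of two chains of $A$, and each principal
downset of $Z'$ lies in a finitely generated downset of $A$;
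\item $J\cap Z$ is a downset of $Z'$, and
$\rho\le\delta\oplus\rk_{Z'}(J\cap Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: choosing a chain of atoms.}
Let $\CC=(I_\zeta)_{\zeta<\kappa}$ be a non-empty $\prec$-chain, listed in
increasing order. For $1\le\xi\le\kappa$, the set
$K_\xi=\bigcup_{\zeta<\xi}I_\zeta$ is an atom. Define
\[
Y_\CC=\{(\xi,L)\in[1,\kappa]\times\Down(A)\mid
K_\xi\subseteq L\text{ and no element of $L$ bounds }K_\xi\}\,.
\]
For each $x\in A$, the set $\{\xi\mid x\in K_\xi\}$ is open, being a final
segment that does not start at a limit. The set
$\{\xi\mid x\text{ bounds }K_\xi\}$ is open, being an initial segment. Hence
$Y_\CC$ is closed, and so compact.

Let $\CC$ range over finitely many chains covering the atoms. By
Lemma~\ref{lem:atoms}(2), the second projection maps the disjoint union of the
$Y_\CC$ onto a compact set that includes $\Down(A)^{(\theta)}$. In that set $J$
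has rank at least $\rho$. So some $(\xi,J)$ has rank at least $\rho$ in some
$Y_\CC$. Write $\xi=\xi'+\om^\delta$. The part of $Y_\CC$ over the interval
$(\xi',\xi]$ is open, and is a copy of the space attached to the chain
$(I_\zeta)_{\xi'\le\zeta<\xi}$. Passing to this chain, we may assume
$\xi=\kappa=\om^\delta$. Put $K=K_\kappa$.

If $\delta=0$, then (i) holds because $K$ is heavy. Otherwise $\kappa$ is a
limit. Choose $y_\zeta\in I_{\zeta+1}$ bounding $I_\zeta$. The sets
$(I_{\zeta+1})_{\ge y_\zeta}$, for $\zeta<\kappa$, witness (i).

\smallskip\noindent
\emph{Step 2: the augmentation.}
Let $Z$ be the set of elements parallel to some $K_\xi$. For $y\in Z$, let
$m(y)$ be the least $\xi$ such that $y$ does not bound $K_\xi$. Then $m(y)$ is
not a limit, and $y\notin K_{m(y)}$. For $x,y\in Z$ put
\[
x\le' y\iff x\le y\ \text{ or }\ x\in K_{m(y)}\,.
\]
The first alternative implies $m(x)\le m(y)$ and the second implies
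$m(x)<m(y)$. So $\le'$ is antisymmetric. For transitivity, let
$x\le'y\le'z$. If $x\in K_{m(y)}$, then $x\in K_{m(z)}$. If $x\le y$, then $x$
lies with $y$ in the downset $\dc z\cup K_{m(z)}$. Thus $Z'=(Z,\le')$ is an
augmentation of $Z$.

\smallskip\noindent
\emph{Step 3: the remaining properties.}
The first part of (ii) holds by definition. Given a non-empty finite antichain
$F$ of $Z'$, choose $y\in F$ with $m(y)$ largest. No element of $F$ bounds
$K_{m(y)}$. None belongs to it, since such an element would be strictly below
$y$ in $Z'$. This proves (ii).

Suppose $x<'y<'z$ with $x\not\le y$ and $y\not\le z$. Then $x\in K_{m(y)}$ and
$m(y)<m(z)$, so $z$ bounds $K_{m(y)}$ and $x\le z$. Hence a chain of $Z'$
contains no three-element antichain of $A$, and Dilworth's theorem gives the
first part of (iii). The downset of $y$ in $Z'$ lies in
$\dc y\cup(Z\cap K_{m(y)})$. If $m(y)=1$, then $Z\cap K_{m(y)}$ is empty.
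Otherwise $\kappa$ is a limit and $m(y)=\zeta+1<\kappa$, so
$K_{m(y)}=I_\zeta\subseteq\dc y_\zeta$. This proves (iii).

Finally, let $(\xi,L)\in Y_\CC$. If $y\in L\cap Z$, then $m(y)\le\xi$, so
$K_{m(y)}\subseteq L$. Hence $L\cap Z$ is a downset of $Z'$. Every element of
$L\setminus K_\xi$ is parallel to $K_\xi$, so $L=K_\xi\cup(L\cap Z)$. Therefore
$(\xi,L)\mapsto(\xi,L\cap Z)$ is a continuous injection of $Y_\CC$ into
$[1,\kappa]\times\Down(Z')$. Comparing ranks at $(\kappa,J)$ gives (iv).
\end{proof}

By (iii) and Fact~\ref{fact:known}, $\h(Z')\le\h(A)\oplus\h(A)$. If all heavy
sets have width at least $\om^\gamma$, then (ii) and Lemma~\ref{lem:atoms}(1)
allow us to apply Lemma~\ref{lem:stack}(1) to $Z'$. In that case we have
\begin{equation}\label{eq:Z}
\mo(Z')\le\mo(A),\qquad\deg\h(Z')\le\deg\h(A),\qquad
\om^\gamma+\w(Z')\le\w(A)\,.
\end{equation}

\subsection{Maximal order type of $\Pf(A)$}

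\begin{theorem}\label{thm:mot}
Let $A$ be an infinite wpo, $\beta=\deg\h(A)$ and $\nu=\w(A)$. Then
\[
\deg\mo(\Pf(A))\le\beta*\nu\,.
\]
If $\h(A)=\om^\beta$, then $\mo(\Pf(A))\le\om^{\beta*\nu}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rank} it suffices to prove the following claim, which we do by
lexicographic induction on $(\beta,\nu)$, for $\beta\ge1$.
\begin{quote}
\emph{If $\deg\h(A)\le\beta$ and $\w(A)\le\nu$, then every downset $J$ satisfies
$\rk_A(J)\le\beta*\nu$. If moreover $\h(A)\le\om^\beta$, then equality implies
$J=A$.}
\end{quote}

If $\nu$ is finite, cover $A$ by chains $C_1,\dots,C_\nu$. The map
$J\mapsto(J\cap C_i)_i$ is a continuous injection into $\prod_i\Down(C_i)$. Each
factor is an ordinal interval whose points have rank at most $\beta$. When
$\h(A)\le\om^\beta$, only its top point can have rank $\beta$. The claim
follows, as $\beta*\nu=\beta\otimes\nu$.

Now let $\gamma=\deg\nu\ge1$ and write
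$\nu=\om^\gamma+\nu'=\om^\gamma\oplus\nu'$. Take $\theta,\beta_0,\delta_0$ as in
Fact~\ref{fact:star}, and use this $\theta$ in Definition~\ref{def:atom}. By the
induction hypothesis and Fact~\ref{fact:star}(2), every heavy set has width at
least $\om^\gamma$ and height at least $\om^{\beta_0}$. By
Lemma~\ref{lem:atoms}(3), the Peeling Lemma is available.

If $\rk_A(J)<\theta$ there is nothing to prove. Otherwise let $\delta,K,Z,Z'$ be
given by that lemma. By (i), $\h(K)\ge\om^{\beta_0+\delta}$, so
$\delta\le\delta_0$. By~\eqref{eq:Z}, $\deg\h(Z')\le\beta$ and
$\w(Z')\le\nu'<\nu$. Now (iv) and the induction hypothesis for $Z'$ give
\[
\rk_A(J)\;\le\;\theta\oplus\delta\oplus\rk_{Z'}(J\cap Z)
\;\le\;\theta\oplus\delta_0\oplus(\beta*\nu')\;=\;\beta*\nu\,.
\]

Suppose that equality holds and that $\h(A)\le\om^\beta$. Since $\oplus$ is
strictly monotone, $\delta=\delta_0$ and $\rk_{Z'}(J\cap Z)=\beta*\nu'$. The
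first equation gives $\h(K)\ge\om^\beta$. So no element bounds $K$, and
$A=K\cup Z$ by (ii). Finitely generated downsets of $A$ have height below
$\om^\beta$. By (iii), so do principal downsets of $Z'$, whence
$\h(Z')\le\om^\beta$. The second equation and the induction hypothesis now give
$Z\subseteq J$. As $K\subseteq J$, we conclude that $J=A$.
\end{proof}

\begin{corollary}
Inequality~\eqref{eq:new} holds for every infinite wpo.
\end{corollary}
\begin{proof}
Write $\nu=\lambda+n$ with $\lambda$ zero or a limit and $n<\om$, and let $k$ be
the number of terms in the Cantor normal form of $\nu$. Then
$\beta*\nu\le\beta\cdot\lambda+(\beta\otimes k)<\beta\cdot(\nu+\om)$. Hence
$\mo(\Pf(A))<(\om^\beta)^{\nu+\om}\le\h(A)^{\nu+\om}$.
\end{proof}

\subsection{Width of $\Pf(A)$}

The residuals for the width of $\Pf(A)$ are controlled by pairs of residuals
of~$A$.

\begin{lemma}\label{lem:perp}
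Let $\theta$ be a power of $\om$. If $\rr(A_{\perp x})<\theta$ for all $x\in A$,
then $\w(\Pf(A))\le\om^\theta$.
\end{lemma}
\begin{proof}
Fix $S\in\Pf(A)$. If $T\perp S$, then $T$ omits a maximal element $x$ of $S$ and
contains a minimal element $y$ of $A\setminus S$. There are finitely many such
pairs $(x,y)$, and each satisfies $y\not\le x$. For a fixed pair, the map
$T\mapsto T\setminus\dc y$ embeds the corresponding sets $T$ into $\Pf(B)$,
where $B=A_{\not\ge x}\setminus\dc y$. An element $u\in B$ comparable to both
$x$ and $y$ would satisfy $y<u<x$. So $B\subseteq A_{\perp x}\cup A_{\perp y}$,
and $\rr(B)<\theta$ by~\eqref{eq:union}. It follows that
$\w(\Pf(A)_{\perp S})\le\mo(\Pf(A)_{\perp S})<\om^\theta$, and the descent
equation concludes.
\end{proof}

Let $W(\beta,\nu)$ denote the exponent listed for $\w(\Pf(A))$ in
Table~\ref{tab:bounds}.

\begin{theorem}\label{thm:width}
Let $A$ be an infinite wpo, $\beta=\deg\h(A)$ and $\nu=\w(A)$. Then
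$\deg\w(\Pf(A))\le W(\beta,\nu)$. If $\h(A)$ or $\w(A)$ is a power of $\om$,
then $\w(\Pf(A))\le\om^{W(\beta,\nu)}$. In particular, if $\w(A)$ is an infinite
power of $\om$, then
\[
2^{\w(A)}\le\w(\Pf(A))\le\h(A)^{\w(A)}\,.
\]
\end{theorem}
\begin{proof}
If $\nu=1$, then $\Pf(A)$ is a chain.

If $\beta$ and $\nu$ are finite, Dilworth's theorem shows that $\Pf(A)$ is a
monotone image of a product of $\nu$ chains of type at most $1+\h(A)=\h(A)$.
This product is a finite union of products of $\nu$ chains of type at most
$\om^\beta$, and one suffices if $\h(A)=\om^\beta$. Each of these embeds in an
augmentation of $\mathbb N^{\beta\nu}$, so has width at most $\om^{\beta\nu-1}$.

If $\nu$ is an infinite power of $\om$, then $\w(A_{\perp x})<\nu$ gives
$\rr(A_{\perp x})<\beta\cdot\nu$, by Theorem~\ref{thm:mot} and
Fact~\ref{fact:star}(2). Lemma~\ref{lem:perp} yields
$\w(\Pf(A))\le\om^{\beta\cdot\nu}=\h(A)^\nu$. The lower bound is
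from~\eqref{eq:old}.

In the remaining case, use $\w\le\mo$ and Theorem~\ref{thm:mot}.
\end{proof}

\subsection{Using all three invariants of $A$}

\begin{definition}
Let $\alpha,\beta\ge1$ and $\gamma\ge0$. A triple of ordinals $(b,c,d)$ is
\emph{admissible} for $(\alpha,\beta,\gamma)$ if
\[
b\ge1,\qquad b+c+d\le\alpha,\qquad b+d\le\beta,\qquad c\le\gamma\,.
\]
Let $M(\alpha,\beta,\gamma)$ be the supremum of $b\cdot\om^c+d$ over admissible
triples. Let $M'(\alpha,\beta,\gamma)$ be the supremum of $b\cdot\om^c$ over
admissible triples with $c\ge1$.
\end{definition}

Clearly $M'\le M$, and $M'$ is a power of $\om$ unless it is $0$. The following
coarse estimate is another consequence of the Peeling Lemma. It is proved in
Appendix~\ref{app:coarse}.

\begin{lemma}\label{lem:coarse}
Let $B$ be an infinite wpo with $\deg\mo(B)\le\alpha$, $\deg\h(B)\le\beta$ and
$\deg\w(B)\le\gamma$. Then $\rr(B)<b\cdot\om^{c+1}$ for some triple $(b,c,0)$
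admissible for $(\alpha,\beta,\gamma)$.
\end{lemma}

\begin{theorem}\label{thm:three}
Let $A$ be an infinite wpo with $\mo(A)\le\om^\alpha$, $\h(A)\le\om^\beta$ and
$\w(A)\le\om^\gamma$. Then $\mo(\Pf(A))\le\om^{M(\alpha,\beta,\gamma)}$. If
$\alpha\ge2$ and $\gamma\ge1$, then $\w(\Pf(A))\le\om^{M'(\alpha,\beta,\gamma)}$.
\end{theorem}
\begin{proof}
If $A_{\perp x}$ is infinite, then $\deg\mo(A_{\perp x})<\alpha$ and
$\deg\w(A_{\perp x})<\gamma$. Apply Lemma~\ref{lem:coarse} with these two
degrees and $\beta$. For the resulting triple, $(b,c+1,0)$ is admissible for
$(\alpha,\beta,\gamma)$. Hence $\rr(A_{\perp x})<M'$. If $\alpha\ge2$ and
$\gamma\ge1$, then $M'>0$, and Lemma~\ref{lem:perp} gives the bound on the
width.

It remains to show that $\rk_A(J)<M$ for each downset $J\ne A$. Since $M\ge1$,
we may assume $\rk_A(J)>0$. Let $\tau=\deg\rk_A(J)$, and use $\theta=\om^\tau$
in Definition~\ref{def:atom}. If some $A_{\perp x}$ is heavy, then $\theta<M'$,
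so $\rk_A(J)<\theta\cdot\om\le M'\le M$.

Otherwise, by Lemma~\ref{lem:atoms}(1), no element is parallel to an atom. Every
element outside an atom then bounds it, so the atoms form a single
$\prec$-chain. The Peeling Lemma applies, with $Z=\emptyset$ by (ii), and gives
$\rk_A(J)\le\theta+\delta$.

Let $\sigma$ be least with $\sigma+\gamma\ge\tau$. Write $\tau=\sigma+c$, so
that $c\le\gamma$, and put $b=\om^\sigma$. We claim that every heavy set $B$
satisfies $\deg\h(B)\ge b$ and $\deg\mo(B)\ge b+c$. Apply Lemma~\ref{lem:coarse}
to $B$ with parameters $(\deg\mo(B),\deg\h(B),\gamma)$. It gives a triple
$(b',c',0)$ with $\deg b'+c'\ge\tau$. By minimality of $\sigma$, we can write
$\deg b'=\sigma+s$, and then $s+c'\ge c$. Thus $\deg\h(B)\ge b'\ge b$ and
\[
\deg\mo(B)\ge b'+c'\ge b\cdot\om^s+c'\ge b+s+c'\ge b+c\,.
\]

By (i), it follows that $\h(K)\ge\om^{b+\delta}$ and $\mo(K)\ge\om^{b+c+\delta}$.
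As $K\subseteq J\ne A$, some element bounds $K$. Hence $b+\delta<\beta$ and
$b+c+\delta<\alpha$. So $(b,c,\delta+1)$ is admissible, and
$M\ge\theta+\delta+1>\rk_A(J)$.
\end{proof}

\begin{remark}
If $b=1+b'$, then $b\cdot\om^c+d\le\om^{b'+c+d}$. Hence
$\om^M\le2^{\om^\alpha}$, so Theorem~\ref{thm:three} contains the upper bound
in~\eqref{eq:old} whenever $\mo(A)$ is a power of $\om$.
\end{remark}

\section{Tightness of the Bounds}\label{sec:tight}

\subsection{Lower bounds from rows}

Part (1) of the next lemma is the argument used for $\mathbb N^m\times k$
in~\cite{AW}.

\begin{lemma}\label{lem:fibre}
Let $L$ be a downset of a wpo $A$.
\begin{enumerate}[(1)]
\item If $\mo(\Pf(L\setminus\dc F))\ge\sigma$ for all finite $F\subseteq A$,
then $\mo(\Pf(A))\ge\sigma\cdot\mo(\Pf(A\setminus L))$.
\item If $L\not\subseteq\dc F$ for all finite $F\subseteq A$, then
$\w(\Pf(A))\ge\mo(\Pf(A\setminus L))$.
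\end{enumerate}
\end{lemma}
\begin{proof}
The map $T\mapsto T\setminus L$ is a monotone surjection from $\Pf(A)$ onto
$\Pf(A\setminus L)$. Its fibre over the downset generated by
$F\subseteq A\setminus L$ is isomorphic to $\Pf(L\setminus\dc F)$. List the
fibres along a linear extension of $\Pf(A\setminus L)$ of maximal type.
Concatenating linear extensions of the fibres proves (1).

For (2), fix a fibre and finitely many members of later fibres. None of these is
included in a member of the fixed fibre. Choose $x\in L$ outside all of them.
For any $T$ in the fixed fibre, $T\cup\dc x$ is in the same fibre and is
incomparable with all of them. Apply Lemma~\ref{lem:stack}(2) with $\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $\beta\ge1$, and let a wpo $A$ be partitioned into rows
$(R_\xi)_{\xi<\nu}$. Assume that each $L_\xi=\bigcup_{\zeta<\xi}R_\zeta$ is a
downset and that $\mo(R_\xi\setminus\dc F)\ge\om^\beta$ for all $\xi<\nu$ and
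finite $F\subseteq A$. Then $\mo(\Pf(A))\ge\om^{\beta\cdot\nu}$. If $\nu$ is
infinite, then $\w(\Pf(A))\ge\mo(\Pf(A\setminus R_0))\ge\om^{\beta\cdot\nu}$.
\end{lemma}
\begin{proof}
We show by induction on $\xi\le\nu$ that
$\mo(\Pf(L_\xi\setminus\dc F))\ge\om^{\beta\cdot\xi}$ for all finite $F$. Zero
and limit steps are immediate. For the step to $\xi+1$, apply
Lemma~\ref{lem:fibre}(1) to the downset $L_\xi\setminus\dc F$ of
$L_{\xi+1}\setminus\dc F$, noting that
$\mo(\Pf(R_\xi\setminus\dc F))\ge\om^\beta$. If $\nu$ is infinite, then
$A\setminus R_0$ again has $\nu$ rows, and Lemma~\ref{lem:fibre}(2) applies with
$L=R_0$.
\end{proof}

\subsection{The extremal wpos}

Our examples are a variant of sierpinskisations, for which see~\cite{CP}.

\begin{definition}
Let $\nu\ge1$ be countable, fix an injection $N\colon\nu\to\om$, and let
$(Q_t)_{t<\om}$ be non-empty wpos. The \emph{$\nu$-staircase} on $(Q_t)_t$ is
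the wpo obtained from the subset $\{(t,\xi)\mid t\ge N(\xi)\}$ of
$\om\times\nu$ by substituting a copy of $Q_t$, called a block, for each point
$(t,\xi)$. Elements of distinct blocks compare as the corresponding points do.
Blocks with the same $\xi$ form a row, and blocks with the same $t$ form a
column.

For countable $\beta\ge1$, let $\V_{\beta,\nu}$ be the $\nu$-staircase on a
sequence of ordinals $0<\lambda_t<\om^\beta$ with $\sum_t\lambda_t=\om^\beta$.
\end{definition}

Each column has finitely many blocks, and each finitely generated downset meets
finitely many columns. So for finite $F$, all but finitely many blocks of any
row avoid $\dc F$. If $F$ lies in later rows, those blocks are incomparable with
$F$.

\begin{lemma}\label{lem:stair}
If $\beta\ge1$ and $\mo(Q_t)<\om^\beta$ for all $t$, then the $\nu$-staircase
has height at most $\om^\beta$ and maximal order type at most
$\om^\beta\cdot\nu$.
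\end{lemma}
\begin{proof}
A finite union of columns has maximal order type below $\om^\beta$, which gives
the bound on the height. Let $L_\xi$ be the union of the rows before $\xi$. If
$x$ is in row $\zeta<\xi$, then $(L_\xi)_{\not\ge x}$ is covered by $L_\zeta$
and finitely many columns. By induction, $\mo(L_\xi)\le\om^\beta\cdot\xi$.
\end{proof}

\begin{proposition}\label{prop:U}
Let $b\ge1$, $c$ and $d$ be countable, and let $U=\V_{b,\om^c}\cdot\om^d$. Then
\[
\mo(U)\le\om^{b+c+d},\quad\h(U)=\om^{b+d},\quad\w(U)=\om^c,\quad
\mo(\Pf(U))\ge\om^{b\cdot\om^c+d}\,.
\]
If $c\ge1$, then $\w(\Pf(U))\ge\om^{b\cdot\om^c}$. Consequently, for countable
$\alpha,\beta,\gamma$, the bounds of Theorem~\ref{thm:three} are least upper
bounds.
\end{proposition}
\begin{proof}
Write $\V=\V_{b,\om^c}$. Its rows are chains of type $\om^b$, and remain so when
finitely many blocks are removed. By Lemma~\ref{lem:stair}, $\h(\V)=\om^b$ and
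$\mo(\V)\le\om^{b+c}$. Since blocks are chains,
$\w(\V)\le\w(\om\times\om^c)=\om^c$, and Lemma~\ref{lem:stack}(2) applied to the
rows gives equality. Lemma~\ref{lem:rows} gives
$\mo(\Pf(\V))\ge\om^{b\cdot\om^c}$, and the same bound for $\w(\Pf(\V))$ if
$c\ge1$. Finally, $\Pf(U)$ includes a lexicographic sum of $\om^d$ copies of
$\Pf(\V)\setminus\{\emptyset\}$. All the claims now follow from
Fact~\ref{fact:known}(3).
\end{proof}

\begin{theorem}\label{thm:tight}
Let $\eta\ge\om$ and $\nu\ge1$ be countable, and let $\beta=\deg\eta$. There is
a wpo $A$ with $\h(A)=\eta$ and $\w(A)=\nu$ such that
\[
\mo(\Pf(A))\ge\om^{\beta*\nu}\quad\text{and}\quad
\w(\Pf(A))\ge\om^{W(\beta,\nu)}\,.
\]
Thus the upper bounds of Theorems~\ref{thm:mot} and~\ref{thm:width} are attained
simultaneously.
\end{theorem}
\begin{proof}
We may assume $\eta=\om^\beta$, since a chain can afterwards be added on top.
Let $\nu=\om^{\gamma_1}+\dots+\om^{\gamma_k}$ in Cantor normal form. For each
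$j$, choose $\beta=b_j+d_j$ with $b_j\ge1$ attaining the maximum that defines
$\beta*\om^{\gamma_j}$. Put $U_j=\V_{b_j,\om^{\gamma_j}}\cdot\om^{d_j}$ and
$A=U_1\sqcup\dots\sqcup U_k$. Then $\h(A)=\om^\beta$ and $\w(A)=\nu$.
Proposition~\ref{prop:U} and Theorem~\ref{thm:mot} give
$\mo(\Pf(U_j))=\om^{\beta*\om^{\gamma_j}}$, so $\mo(\Pf(A))=\om^{\beta*\nu}$.

We turn to the width. The case $\nu=1$ is trivial. If $k=1$ and $\nu$ is
infinite, then $b_1\cdot\nu=\beta\cdot\nu$ and Proposition~\ref{prop:U} applies.
Let $k\ge2$, and put $f=\beta*\om^{\gamma_1}$ and
$g=\bigoplus_{j\ge2}\beta*\om^{\gamma_j}$. Then $\Pf(A)$ has
$\Pf(U_1)\times\om^g$ as an augmentation, and the latter has $\om^f\times\om^g$
as an augmentation. If $f$ is finite, so are $\beta$, $\nu$ and $g$, and
Fact~\ref{fact:known}(5) gives the lower bound $\om^{f+g-1}=\om^{\beta\nu-1}$.
If $f$ and $g$ are infinite, it gives $\om^{f\oplus g}=\om^{\beta*\nu}$.

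There remains the case where $f$ is infinite and $g$ is finite. Then $\beta$ and
$d_1$ are finite, $\gamma_1\ge1$, and $f=\theta+d_1$ with
$\theta=\om^{\gamma_1}$. Write $\V=\V_{b_1,\theta}$ and
$Q=\Pf(\V)\setminus\{\emptyset\}$, and let $R_0$ be the first row of $\V$. By
Lemmas~\ref{lem:fibre}(2) and~\ref{lem:rows},
\[
\w(\Pf(\V)\times\om^g)=\w(\Pf(\V\sqcup\om^g))
\ge\mo(\Pf(\V\setminus R_0))\otimes\om^g\ge\om^{\theta+g}\,.
\]
Removing the chain $\{\emptyset\}\times\om^g$ leaves
$\w(Q\times\om^g)\ge\om^{\theta+g}$, by Fact~\ref{fact:known}(4). Now $\Pf(U_1)$
includes a lexicographic sum of copies $Q_\xi$ of $Q$, for $\xi<\om^{d_1}$. Put
$B_\xi=Q_\xi\times\om^g$. If $F$ is a finite subset of
$\bigcup_{\zeta>\xi}B_\zeta$, the elements of $B_\xi$ with large enough second
coordinate are incomparable with $F$, and they form a copy of $B_\xi$. By
Lemma~\ref{lem:stack}(2),
$\w(\Pf(A))\ge\om^{\theta+g+d_1}=\om^{f\oplus g}=\om^{\beta*\nu}$.
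\end{proof}

In contrast, knowing the height does not improve the lower bound
in~\eqref{eq:old}.

\begin{proposition}\label{prop:low}
For all countably infinite $\eta$ and $\nu$, there is a wpo $A$ with
$\h(A)=\eta$, $\w(A)=\nu$ and $\w(\Pf(A))=2^\nu$.
\end{proposition}
\begin{proof}
Write $\nu=\om\cdot\nu_0+n$ with $n<\om$, and $\eta=\om+\eta'$. Let $H$ be the
disjoint sum of $\Gamma_n$ and the $\nu_0$-staircase on $(\Gamma_{t+1})_t$.
Lemma~\ref{lem:stair} gives $\h(H)=\om$ and $\mo(H)\le\nu$.
Lemma~\ref{lem:stack}(2), applied to the rows with $\sigma=\om$, gives
$\w(H)\ge\nu$. So $\w(\Pf(H))=2^\nu$ by~\eqref{eq:old}. Take $A=H+\eta'$, for
which $\Pf(A)\cong\Pf(H)+\eta'$.
\end{proof}

\begin{remark}\label{rem:unc}
Countability is needed in Theorem~\ref{thm:tight}. Let $\h(A)=\om_1$ and
$\w(A)=\om$, and suppose that $\rr(A)$ equals
$\theta=\om_1*\om=\om_1\cdot\om$. By the claim in the proof of
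Theorem~\ref{thm:mot}, each $A_{\not\ge x}$ is light. So each $A_{\ge x}$ is
heavy and has infinite width. By Lemma~\ref{lem:rank}, we can choose $x_n$ with
$\rr(A_{\not\ge x_n})\ge\om_1\cdot n$. Choose also antichains
$F_n\subseteq A_{\ge x_n}$ of size $n$. Any $y\in A$ lies above only finitely
many $x_n$, since $A_{\not\ge y}$ is light. As $\w(A_{\perp y})$ is finite, it
follows that $y\in\dc F_n$ for large $n$. But each $\dc F_n$ has countable
height and finite levels. So $A$ is countable, a contradiction.
\end{remark}

\section{Exact Values for Well-Behaved Wqos}\label{sec:exact}

\subsection{Wqos of large width}

\begin{theorem}\label{thm:wide}
Let $A$ be a wpo whose width is an infinite power of $\om$, and assume
$\h(A)^{\w(A)}=2^{\w(A)}$. Then $\w(\Pf(A))=2^{\w(A)}$. If moreover $A$ is not
of the form $B+C$ with $B$ infinite and $C$ non-empty, then also
$\mo(\Pf(A))=2^{\w(A)}$.
\end{theorem}
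\begin{proof}
The first claim follows from Theorem~\ref{thm:width}. For the second, put
$\theta=(\deg\h(A))\cdot\w(A)$, so that $\om^\theta=2^{\w(A)}$. As in the proof
of Theorem~\ref{thm:width}, every $A_{\perp x}$ is light, so no element is
parallel to an atom. A downset $J\ne A$ of rank at least $\theta$ would include
an atom $I$, and we would have $A=I+(A\setminus I)$. So there is no such $J$,
and Lemma~\ref{lem:rank}(3) gives $\mo(\Pf(A))\le\om^\theta$.
\end{proof}

The hypotheses of the first claim hold, for instance, whenever
$\w(A)=\om^\gamma$ with $\gamma\ge\om$ and $\h(A)<\om^{\om^\om}$. The threshold
is sharp. Indeed, let $\eta$ and $\nu$ be countably infinite, with $\nu$ a power
of $\om$. By Theorem~\ref{thm:tight} and Proposition~\ref{prop:low}, the value
of $\w(\Pf(A))$ is the same for all $A$ of height $\eta$ and width $\nu$ if and
only if $\eta^\nu=2^\nu$.

\begin{example}
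Let $A=\om^\om\times\om^n$ with $1\le n<\om$. Then $\h(A)=\om^\om$ and
$\w(A)=\om^{\om+n-1}$. If $A=B+C$ and $(x,y)\in C$, then $(x+1,0)$ and $(0,y+1)$
are in $C$, so $B\subseteq\{(0,0)\}$. Hence
$\w(\Pf(A))=\mo(\Pf(A))=\om^{\om^{\om+n-1}}$, whereas
$2^{\mo(A)}=\om^{\om^{\om+n}}$.
\end{example}

\subsection{Wqos of height $\om$}

An infinite wpo has height $\om$ exactly when its principal downsets are finite.
This covers tuples of natural numbers, words and finite trees over finite
alphabets, and finite graphs under minors. The case $A=\mathbb N^m\times k$ of
the formula for $\mo$ below is due to Altman and Weiermann~\cite{AW}.

\begin{theorem}\label{thm:omega}
Let $A$ be a wpo with $\h(A)=\om$ and $\mo(A)=\om\cdot\alpha+n$, where $n<\om$.
The set $E=\{x\in A\mid A_{\ge x}\text{ is finite}\}$ has $n$ elements, and
\[
\h(\Pf(A))=\om\,,\qquad\mo(\Pf(A))=\om^\alpha\cdot|\Down(E)|\,.
\]
If $\alpha\ge\om$, then $\w(\Pf(A))=\mo(\Pf(A))$. In particular,
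$\mo(\Pf(A))=2^{\mo(A)}$ when $\mo(A)$ is a limit.
\end{theorem}
\begin{proof}
The members of $\Pf(A)$ are finite sets, which gives the height. Cut a linear
extension of $A$ of maximal type into $\alpha$ rows of type $\om$ followed by a
set $E'$ of $n$ points. Clearly $E'\subseteq E$. If $x\in E\setminus E'$, moving
$E'\cup A_{\ge x}$ to the end would give a longer linear extension. So $E=E'$,
and $L=A\setminus E$ has $\mo(L)=\om\cdot\alpha$. Since
$2^{\om\cdot\alpha}=\om^\alpha$, the upper bound on $\mo(\Pf(A))$ follows
from~\eqref{eq:old} and~\eqref{eq:union}.

For finite $F\subseteq A$ the set $\dc F$ is finite, so Lemma~\ref{lem:rows}
with $\beta=1$ gives $\mo(\Pf(L\setminus\dc F))\ge\om^\alpha$.
Lemma~\ref{lem:fibre}(1) then gives the matching lower bound. If $\alpha$ is
infinite, the same lower bound holds after the first row is removed from $A$,
and Lemma~\ref{lem:fibre}(2) transfers it to $\w(\Pf(A))$.
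\end{proof}

\section{Conclusion}\label{sec:concl}

The maximal order type and the width of $\Pf(A)$ are at most exponential in
$\w(A)$, with $\h(A)$ as the base, and we found the optimal leading exponents
throughout the countable range. Three questions are not settled here.

\paragraph*{Lower-order terms.}
When $\h(A)$ is not a power of $\om$, Theorem~\ref{thm:mot} controls only the
leading exponent. For a limit height $\sum_i\om^{\beta_i}$ and a width
$\sum_j\om^{\gamma_j}$, sums of our examples suggest the bound
$\bigotimes_j\sum_i\om^{\beta_i*\om^{\gamma_j}}$ on $\mo(\Pf(A))$. For finite
width this follows from Dilworth's theorem. We have not proved it in general.

\paragraph*{Height of $\Pf(A)$.}
We have not improved the bounds of~\cite{AHLSSV} on $\h(\Pf(A))$. What is the
optimal upper bound in terms of $\h(A)$ and $\w(A)$?

\paragraph*{Uncountable wqos.}
Our upper bounds hold in all cardinalities, but by Remark~\ref{rem:unc} they
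need not be attained. What are the optimal bounds for uncountable parameters?

\appendix

\section{Appendix to Section~\ref{sec:basics} ``Basics''}\label{app:rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
For a wpo $P$, let $\Idl(P)\subseteq\Down(P)$ be its set of ideals. It is
closed, because $P$ and each $P_{\ge x}\cap P_{\ge y}$ have finitely many
minimal elements. For downsets $Q\subseteq Q'$, the ideals included in $Q'$ but
not in $Q$ form a clopen subset of $\Idl(P)$. The map $I\mapsto I\setminus Q$ is
a continuous bijection, hence a homeomorphism, from this set onto
$\Idl(Q'\setminus Q)$.

We prove by induction on $\rho$ that, for every wpo $P$ and $1\le n<\om$,
\begin{equation}\label{eq:dict}
\mo(P)\ge\om^\rho\cdot n\iff|\Idl(P)^{(\rho)}|\ge n\,.
\end{equation}
First let $n=1$. For $\rho=0$ both sides say $P\ne\emptyset$. For $\rho>0$, the
left side says that $\mo(P)\ge\om^\sigma\cdot m$ for all $\sigma<\rho$ and
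$m<\om$. By the induction hypothesis, this means that $\Idl(P)^{(\sigma)}$ is
infinite for all $\sigma<\rho$. By compactness, that is equivalent to the right
side.

For general $n$, cutting and concatenating linear extensions shows that the left
side holds if and only if there are downsets
$\emptyset=Q_0\subseteq\dots\subseteq Q_n$ with
$\mo(Q_j\setminus Q_{j-1})\ge\om^\rho$ for all $j$. By the case $n=1$, this
inequality means that some ideal of rank at least $\rho$ is included in $Q_j$
but not in $Q_{j-1}$. So the left side implies the right side. Conversely,
number $n$ ideals of rank at least $\rho$ so that $I_j\not\subseteq I_i$ for
$i<j$, and put $Q_j=I_1\cup\dots\cup I_j$. Directedness gives
$I_j\not\subseteq Q_{j-1}$. This proves~\eqref{eq:dict}.

The map $\mathcal I\mapsto\bigcup\mathcal I$ is a homeomorphism from
$\Idl(\Pf(A))$ onto $\Down(A)$, with inverse
$J\mapsto\{T\in\Pf(A)\mid T\subseteq J\}$. So~\eqref{eq:dict} gives (1).
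Statement (2) follows, since $J$ has a clopen neighbourhood homeomorphic to
$\Down(J\setminus\dc F)$. Under the hypothesis of (3), we have
$\rr(A_{\not\ge x})<\rho$ for every $x$, because $\Down(A_{\not\ge x})$ is open
in $\Down(A)$. Hence each residual
$\Pf(A)_{\not\ge\dc F}=\bigcup_{x\in F}\Pf(A_{\not\ge x})$ has maximal order
type below $\om^\rho$, and the descent equation gives (3).
\end{proof}

\section{Appendix to Section~\ref{sec:upper} ``Upper Bounds''}\label{app:coarse}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
We use induction on $\gamma$, for all $\alpha$ and $\beta$. If $\gamma=0$, put
$b=\deg\h(B)$. Then $(b,0,0)$ is admissible, and Theorem~\ref{thm:mot} gives
$\rr(B)\le b\otimes\w(B)<b\cdot\om$.

Let $\gamma\ge1$, and let $\tau$ be the supremum of $\sigma+c$ over the
admissible triples of the form $(\om^\sigma,c,0)$. We first show that it is
attained. For each $\sigma$ that occurs there is a largest admissible $c$. This
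$c$ is non-increasing in $\sigma$, so it takes finitely many values. If $\tau$
is not attained, then $\tau=\sup_{\sigma\in\Sigma}(\sigma+c)$ for a fixed $c$
and a set $\Sigma$ of values of $\sigma$ admissible with $c$. For each
$\sigma\in\Sigma$ there is $\sigma'\in\Sigma$ with $\sigma'+c>\sigma+c$, which
forces $\sigma'\ge\sigma+\om^{\deg c}$. Finitely many such steps reach an
element of $\Sigma$ that is at least $\sigma+c$. So $\tau=\sup\Sigma$, and
$(\om^\tau,0,0)$ is admissible by continuity, a contradiction.

It therefore suffices to prove $\rr(B)<\theta\cdot\om$, where $\theta=\om^\tau$.
Observe that $b\cdot\om^c=\om^{\deg b+c}\le\theta$ for every admissible
$(b,c,0)$ with $c\ge1$.

Call a wpo $C$ \emph{tame} if $\mo(C)<\om^\alpha$ and $\deg\h(C)\le\beta$. For
infinite tame $C$, the triple $(\deg\h(C),1,0)$ is admissible, so
$\deg\h(C)<\theta$. We claim that, for tame $C$ and $1\le n<\om$,
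\begin{equation}\label{eq:tame}
\w(C)<\om^\gamma\cdot n\implies\rr(C)<\theta\cdot n\,.
\end{equation}
This is clear for finite $C$, so let $C$ be infinite. For $n=1$, apply the
induction hypothesis with parameters $(\deg\mo(C),\beta,\deg\w(C))$. For the
resulting triple, $(b,c+1,0)$ is admissible for $(\alpha,\beta,\gamma)$. Hence
$\rr(C)<b\cdot\om^{c+1}\le\theta$.

Assume~\eqref{eq:tame} for $n$, and let $\w(C)<\om^\gamma\cdot(n+1)$. By the
case $n=1$, heavy subsets of $C$ have width at least $\om^\gamma$. So the
Peeling Lemma applies to any downset $J$ of $C$ of rank at least $\theta$.
By~\eqref{eq:Z}, $Z'$ is tame and $\w(Z')<\om^\gamma\cdot n$. By (i),
$\delta\le\deg\h(C)<\theta$. Hence
$\rk_C(J)\le\theta+(\delta\oplus\rr(Z'))<\theta\cdot(n+1)$. This
proves~\eqref{eq:tame}.

Finally, if $\mo(B)\ge\om^\alpha$, a minimal downset $Q$ with
$\mo(Q)\ge\om^\alpha$ satisfies $\mo(Q)=\om^\alpha$ by the descent equation, and
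$\om^\alpha+\mo(B\setminus Q)\le\mo(B)<\om^{\alpha+1}$. Repeating this, we write
$B$ as a finite union of sets $Q$ with $\mo(Q)\le\om^\alpha$. Choose $n$ with
$\w(B)<\om^\gamma\cdot n$. The proper downsets of each $Q$ are tame, so
\eqref{eq:tame} and Lemma~\ref{lem:rank} give $\rr(Q)\le\theta\cdot n$.
By~\eqref{eq:union}, $\rr(B)<\theta\cdot\om$.
\end{proof}

\end{document}
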